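\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\scl}{scl}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}

\title{On the Minimum Genus and Area of Curves Traced Many Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how much genus can be saved by tracing a closed curve many times. In every torsion-free hyperbolic group, the commutator length of an element $w$ is at most a constant times $\log(2+|w|)$ times its stable commutator length. The logarithm is optimal already in the free group of rank two, and the extremal words also show that Nie's logarithmic bound for the homotopy area of a plane curve traced twice is sharp. Finally, in free groups, the area or the genus needed to fill a curve is bounded by a function of the one needed for its $k$-fold iterate if and only if $k$ is odd.
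\end{abstract}
\maketitle

\section{Introduction}

A closed curve traced $k$ times can be cheaper to fill than $k$ separate copies of it. For the area of integral currents in $\mathbb{R}^4$, this was discovered by L. C. Young \cite{lyoung} for $k=2$, and by F. Morgan \cite{morgan} and B. White \cite{white} for all $k$. R. Young \cite{ryoung} proved that the saving is limited: the filling volume of a cycle in $\mathbb{R}^N$ is at most a constant, depending on $N$ and $k$, times that of its $k$-fold multiple.

In 2014, Z. Nie \cite{nie} showed that this fails for null homotopies of plane curves. If the regions have unit area, the minimum area of a null homotopy is the cancellation norm $\|w\|$ of an element of a free group, that is, the least number of conjugates of generators and their inverses whose product is $w$ \cite{bgkm,nie}. Nie constructed words of length $m^{O(m)}$ for which $\|w\|/\|w^2\|$ has order $m$, and he proved the reversed inequality $\|w\|\le\frac{m+1}{2}\|w^2\|$ for words of length at most $2^m$. He left open the gap between these two lengths and the behavior of odd multiples.

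The other basic cost of a filling is its genus. For $w\in[G,G]$, the commutator length $\cl(w)$ is the least genus of an oriented surface in a $K(G,1)$ bounded by $w$. The stable commutator length $\scl(w)=\inf_k\cl(w^k)/k$ is the cost per turn when the curve may be traced any number of times. The stable quantity is dual to quasimorphisms \cite{bavard} and can be computed in free groups by linear programming \cite{calegari}, whereas N. Heuer \cite{heuer} proved that computing $\cl$ in free groups is NP-hard. O. Kharlampovich and A. Myasnikov \cite{km01} showed that $\cl(w)$ is not bounded in terms of $\cl(w^2)$, and an explicit word with $\cl(w^2)<\cl(w)$ was found in \cite{bif}. We are not aware of an earlier subpolynomial bound for $\cl(w)/\scl(w)$ in terms of the word length $|w|$, even in free groups.

Our main result is a reversed inequality for genus that holds for all multiples at once. In every torsion-free hyperbolic group $G$,
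\[
\scl(w)\le\cl(w)\le C_G\,\scl(w)\,\log\Big(2+\frac{|w|}{\scl(w)}\Big)
\]
for all nontrivial $w\in[G,G]$ (see Theorem \ref{main}). In free groups the constant is absolute, and the proof gives a randomized $O(\log n)$-approximation of $\cl$ in time $O(n\log n)$ (see Corollary \ref{algorithm}). The logarithm is optimal: there are words in $F_2$ with $\|w^2\|\le56$, $\scl(w)\le2$ and $\|w\|\ge2\cl(w)\ge c\log|w|$ (see Theorem \ref{sharp}). These words also close the gap in \cite{nie}.

Odd multiples behave differently. For odd $k$, we prove that $\|w\|$ is bounded by a function of $\|w^k\|$ alone, and $\cl(w)$ by a function of $\cl(w^k)$ alone, in all free groups (see Theorem \ref{odd}). Thus a qualitative form of R. Young's inequality survives for null homotopies exactly when $k$ is odd.

Several of our tools are borrowed. Counting the blocks of a hierarchical parsing, and rebuilding a matching from the top down, is the method of G. Cormode and S. Muthukrishnan \cite{cm} for the edit distance with moves. The parsing rules are those of \cite{msu,jez}, made compatible with inversion as in \cite{djp}. Cylinders and slices in hyperbolic groups are due to E. Rips and Z. Sela \cite{rs}. Twisting a curve on a nonorientable surface is the mechanism behind \cite{km01,nie}. The cancellation norm has recently been taken up again in work on torsion in asymptotic cones \cite{kln} and on Hofer geometry \cite{ps}. We claim no priority over these papers for the growth of $\|w\|$ in Theorem \ref{sharp}; what we need is the stronger statement about genus.

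Two limitations should be noted. The bounding functions for odd $k$ are not explicit. Also, our proof of the main inequality creates handles, and we do not know whether $\|w\|\le C\log(2+|w|)\,\|w^k\|/k$ holds for the area itself.

The sections are arranged as follows.

In Section 2, we define random block counts of a word and prove their two basic properties.

In Section 3, we code the elements of a hyperbolic group by words.

In Section 4, we prove the reversed inequality.

In Section 5, we construct words that attain it.

In Section 6, we treat odd multiples.

\section{Block Counts}

An \emph{alphabet} is a countable set $S$ with an involution $a\mapsto\bar a$ that has no fixed points. The inverse of a word $u=a_1\cdots a_n$ is $\bar u=\bar a_n\cdots\bar a_1$. A word is \emph{reduced} if no two adjacent letters are mutually inverse. A nonempty reduced word is never its own inverse.

The following notion is a variant of the foldings in \cite{nie}. Pairs may be linked, and we count pieces instead of unpaired letters.

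\begin{definition}
A \emph{dissection} of a finite list of words is a factorization of each word into nonempty pieces, together with a collection of disjoint pairs of mutually inverse pieces, such that every unpaired piece is a single letter. The unpaired pieces are called \emph{loose}. The \emph{size} of the dissection is the number of pieces.
\end{definition}

\begin{definition}\label{parsing}
Let $S_0=S$, and let $S_{j+1}$ be the alphabet whose letters are the nonempty reduced words over $S_j$. For each odd $j$, choose a random set $P_j\subset S_j$ by taking one letter from each pair $\{a,\bar a\}$, all choices being uniform and independent. Two adjacent letters $a,b$, in this order, of a reduced word over $S_j$ are \emph{joined} if
\[
a=b\quad\text{($j$ even)},\qquad\qquad a\in P_j\text{ and }b\notin P_j\quad\text{($j$ odd)}.
\]
Cutting between all adjacent letters that are not joined divides the word into \emph{blocks}. For a reduced word $u$ over $S$, let $u^{(0)}=u$, and let $u^{(j+1)}$ be the sequence of blocks of $u^{(j)}$, regarded as a word over $S_{j+1}$.
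\end{definition}

Each $u^{(j)}$ is reduced. Every block is a power of a letter or has length two. Since $a,b$ are joined exactly when $\bar b,\bar a$ are joined, the operation $u\mapsto u^{(j)}$ commutes with inversion.

If $j$ is odd, adjacent letters of $u^{(j)}$ are neither equal nor mutually inverse, so they are joined with probability $1/4$. Hence, for a subword $M$ of $u^{(j)}$ determined by the sets $P_i$ with $i<j$,
\begin{equation}\label{shrink}
\E(\text{number of blocks of }M)\le\tfrac34\,\E|M|+\tfrac14 .
\end{equation}
No step increases the length, so induction gives
\begin{equation}\label{length}
\E|u^{(2i)}|\le(3/4)^i|u|+1 .
\end{equation}

\begin{definition}
The \emph{$j$-th block count} $\Phi_j(u)$ is the function on $S_j$ whose value at $a$ is the number of occurrences of $a$ in $u^{(j)}$ minus the number of occurrences of $\bar a$. We write $|\Phi|_1=\frac12\sum_a|\Phi(a)|$, so that a single letter has count of norm one.
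\end{definition}

We have $\Phi_j(\bar u)=-\Phi_j(u)$. Our first theorem says that the block counts are almost additive, with an error independent of $j$.

\begin{theorem}\label{additive}
If a list $u_1,\dots,u_q$ of reduced words has a dissection of size $b$, then
\[
\E\,|\Phi_j(u_1)+\dots+\Phi_j(u_q)|_1\le52\,b\qquad\text{for every }j\ge0 .
\]
\end{theorem}

\begin{proof}
First, we consider a single cut $u=u'u''$ in a reduced word. We construct factorizations
\[
u^{(j)}=A_jM_jB_j,\qquad (u')^{(j)}=A_jM'_j,\qquad (u'')^{(j)}=M''_jB_j .
\]
Start with $A_0=u'$, $B_0=u''$ and empty middle words. Let $A_{j+1}$ consist of all blocks of $A_j$ except the last one, and let $B_{j+1}$ consist of all blocks of $B_j$ except the first one, if there are any. Whether two letters are joined depends only on those letters. So these blocks are also blocks of the longer words above, and the factorizations at level $j+1$ are determined.

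The length of $M_{j+1}$ is at most the number of blocks of $M_j$ plus two. For even $j$, this and \eqref{shrink} give
\[
\E|M_{j+1}|\le\E|M_j|+2,\qquad \E|M_{j+2}|\le\tfrac34\,\E|M_j|+\tfrac{15}4 .
\]
Thus $\E|M_j|\le15$ for even $j$, and $\E|M_j|\le17$ for all $j$. The same holds for $M'_j$ and $M''_j$. The contributions of $A_j$ and $B_j$ cancel, so
\[
\E\,|\Phi_j(u)-\Phi_j(u')-\Phi_j(u'')|_1\le51 .
\]

Now make the cuts of the dissection one at a time. There are at most $b$ of them. The counts of paired pieces cancel, and the count of each loose letter has norm one.
\end{proof}

In the other direction, a word with small block counts has a small dissection.

\begin{theorem}\label{rebuild}
For every choice of the sets $P_j$ and every $n\ge0$, a reduced word $u$ has a dissection with exactly $|\Phi_0(u)|_1$ loose letters and size at most
\[
|u^{(n)}|+4\sum_{j=0}^n|\Phi_j(u)|_1 .
\]
\end{theorem}

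\begin{proof}
Write $n_j=|\Phi_j(u)|_1$. In a dissection of $u^{(j)}$, the loose letters have total count $\Phi_j(u)$. If no two of them are mutually inverse, there are therefore exactly $n_j$ of them. We construct dissections with this property by descending induction on $j$. For $j=n$, cut $u^{(n)}$ into letters and pair as many as possible.

Given the dissection of $u^{(j+1)}$, expand all its letters into words over $S_j$. Paired pieces remain mutually inverse. The loose letters become $n_{j+1}$ blocks, and after at most $n_{j+1}$ cuts we have at most $2n_{j+1}$ unpaired pieces, each a power of a letter.

As long as there are unpaired pieces $a^p$ and $\bar a^{\,q}$ with $p\le q$, split off $\bar a^{\,p}$ from the second one and pair it with the first. This uses at most one cut and decreases the number of unpaired pieces, so it happens at most $2n_{j+1}$ times. Finally, cut the remaining unpaired pieces into letters. No two of these are mutually inverse, so there are $n_j$ of them. In total, the size has increased by at most $3n_{j+1}+n_j$. Summing over $j$ proves the bound.
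\end{proof}

\section{Codings of Hyperbolic Groups}

This section provides a substitute for reduced words in a hyperbolic group. A finite generating set is fixed, with word length $|\cdot|$ and word metric $d$.

\begin{definition}\label{coding}
A \emph{coding} of a finitely generated group $G$ consists of a finite alphabet $S$, a map $p:S\to G$ with $p(\bar a)=p(a)^{-1}$, extended multiplicatively to words, and a random map $u$ from $G$ to reduced words over $S$, such that for some constant $C$:
\begin{enumerate}[(a)]
\item $u(x^{-1})=\overline{u(x)}$ and $|u(x)|\le C(|x|+1)$;
\item $x=\alpha\,p(u(x))\,\beta$ for some $\alpha,\beta\in G$ with $|\alpha|,|\beta|\le C$;
\item if $xyz=1$, the least size of a dissection of the list $u(x),u(y),u(z)$ has expectation at most $C$.
\end{enumerate}
\end{definition}

In a free group, reduced words form a coding. Every triangle is a tripod, so six pieces suffice in (c).

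\begin{theorem}\label{hyperbolic}
Every torsion-free hyperbolic group has a coding.
\end{theorem}

\begin{proof}
We may assume that $G$ is non-elementary, since otherwise it is free. All constants below depend only on $G$ and its generating set.

We use two known facts about the Green metric $\hat d$ of the simple random walk on $G$. It is left-invariant and quasi-isometric to $d$, and its Gromov product $(x|y)_g$ differs by a bounded amount from the $\hat d$-distance between $g$ and any word geodesic $[x,y]$ \cite{bhm}. It is also strongly hyperbolic \cite{ns}: after a rescaling of $\hat d$, the function $\varrho_g(x,y)=e^{-(x|y)_g}$ satisfies the triangle inequality for each $g$. Hence there is $\lambda\ge1$ such that, for every word geodesic $[x,y]$,
\begin{equation}\label{visual}
\varrho_g(x,y)\ge1/\lambda\ \text{ if }g\in[x,y],\qquad \varrho_g(x,y)\le\lambda e^{-d(g,[x,y])/\lambda}\ \text{ for all }g .
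\end{equation}

\emph{Step 1: cylinders.} Choose $\theta$ uniformly in $[1/(2\lambda),1/\lambda]$, and let
\[
Z(x,y)=\{g\in G:\varrho_g(x,y)\ge\theta\}.
\]
This set is symmetric in $x,y$ and equivariant. By \eqref{visual}, it contains every geodesic $[x,y]$ and lies in its $R$-neighborhood, for a fixed integer $R\ge1$. Put $K=10R$ and $t(g)=d(x,g)$. For $g,h$ in this neighborhood,
\begin{equation}\label{line}
\begin{gathered}
|t(g)-t(h)|\le d(g,h)\le|t(g)-t(h)|+4R,\\
0\le t(g)+d(g,y)-d(x,y)\le2R .
\end{gathered}
\end{equation}
In particular, $t$ takes each value a bounded number of times there.

\emph{Step 2: slices.} For $g,h\in Z(x,y)$, let $e(h,g)$ be zero if $d(g,h)\le K$, and the sign of $t(g)-t(h)$ otherwise. Define
\[
H(g)=\sum_{h\in Z(x,y)}e(h,g).
\]
By \eqref{line}, exchanging $x$ and $y$ changes the sign of $e$, and hence of $H$. If $t(g')>t(g)+2K$, then $e(h,g')=1$ whenever $e(h,g)\ge0$. So $e(h,g')\ge e(h,g)$ for all $h$, with strict inequality for $h=g$. Thus
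\begin{equation}\label{monotone}
t(g')>t(g)+2K\quad\Longrightarrow\quad H(g')>H(g).
\end{equation}

The \emph{slices} $Y_0,\dots,Y_n$ are the nonempty level sets of $H$, in increasing order. By \eqref{monotone} and symmetry, $Y_0$ lies within $2K$ of $x$, and $Y_n$ lies within $2K$ of $y$. If $t(g')\ge t(g)+4K+2$, then some vertex of $[x,y]$ has a value of $H$ strictly between $H(g)$ and $H(g')$. Therefore $t$ varies by at most $4K+1$ on $Y_{i-1}\cup Y_i$, and this set has diameter at most $5K$.

\emph{Step 3: words.} Let $S$ be the finite set of $G$-orbits $[Y,Y']$ of ordered pairs of disjoint nonempty subsets of $G$ whose union has diameter at most $5K$. The involution exchanges $Y$ and $Y'$. Define
\[
u(x,y)=[Y_0,Y_1][Y_1,Y_2]\cdots[Y_{n-1},Y_n],\qquad u(x)=u(1,x).
\]
As $G$ is torsion-free, no nontrivial element preserves a nonempty finite set. This has three consequences. The involution has no fixed points. The word $u(x,y)$ is reduced, because $Y_{i-1}\ne Y_{i+1}$. And we can choose a point $o(Y)\in Y$ equivariantly for every nonempty finite set $Y$.

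Put $p([Y,Y'])=o(Y)^{-1}o(Y')$. Then $p(u(x,y))=o(Y_0)^{-1}o(Y_n)$, which gives (b). Property (a) follows from $u(y,x)=\overline{u(x,y)}$, equivariance and \eqref{line}.

\emph{Step 4: triangles.} For (c), we must dissect $u(x,y),u(y,z),u(z,x)$ for any three points $x,y,z$. Let $r_x=\frac12(d(x,y)+d(x,z)-d(y,z))$, and define $r_y,r_z$ similarly. Call $g$ \emph{bad at $x$} if $t(g)=d(x,g)<r_x$ and $g$ belongs to exactly one of $Z(x,y)$ and $Z(x,z)$. Since $d(g,[y,z])\ge r_x-t(g)$, the probability of this event is at most
\[
2\lambda\,|\varrho_g(x,y)-\varrho_g(x,z)|\le2\lambda\,\varrho_g(y,z)\le2\lambda^2e^{-(r_x-t(g))/\lambda}.
\]
Only boundedly many points with a given value of $t$ can be bad. So the number $B_x$ of points that are bad at $x$ has bounded expectation, and likewise for $B_y$ and $B_z$.

Remove the values of $t$ at the bad points from $\Z\cap[0,r_x)$. What remains is a union of at most $B_x+1$ maximal intervals. Let $[\tau_1,\tau_2]$ be one of them with $\tau_2-\tau_1>10K$. The cylinders $Z(x,y)$ and $Z(x,z)$ have the same points with $t\in[\tau_1,\tau_2]$. Each of their other points $h$ contributes the same value $e(h,g)$ to all $g$ with $t(g)\in[\tau_1+K,\tau_2-K]$. Hence their two functions $H$ differ by a constant on this smaller range.

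Take $g_1,g_2\in[x,y]$ with $t(g_1)=\tau_1+3K$ and $t(g_2)=\tau_2-3K$. By \eqref{monotone}, in either cylinder the points with $H(g_1)\le H\le H(g_2)$ lie in the smaller range. They therefore form a run of consecutive slices common to both cylinders. Again by \eqref{monotone}, this run contains all their points with $\tau_1+5K<t<\tau_2-5K$. It gives a subword of $u(x,y)$ and the inverse subword of $u(z,x)$, and we pair these.

Do this for all such intervals at all three vertices. The runs in $Z(x,y)$ are disjoint, because $r_x+r_y=d(x,y)$. By \eqref{line}, they cover all but $O(1+B_x+B_y)$ points of $Z(x,y)$. The same holds on the other two sides. Declaring all remaining letters loose, we get a dissection of size $O(1+B_x+B_y+B_z)$. This proves (c).
\end{proof}

\section{Reversed Inequality}

Composing a coding with the block counts gives a sequence of vector-valued quasimorphisms with uniformly bounded expected defect. The stable commutator length bounds each of them, and logarithmically many of them bound the commutator length.

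\begin{theorem}\label{general}
If $G$ has a coding, then there is a constant $C$ such that
\[
\cl(w)\le C\big(J(\scl(w)+1)+2^{-J}|w|\big)
\]
for all $w\in[G,G]$ and all integers $J\ge1$. For a free group with a free basis, $C$ is absolute.
\end{theorem}

\begin{proof}
Choose the sets $P_j$ independently of the coding, and put $\Psi_j(x)=\Phi_j(u(x))$. Then $\Psi_j(x^{-1})=-\Psi_j(x)$. By Definition \ref{coding}(c) and Theorem \ref{additive}, there is a constant $D$ with
\[
\E\,|\Psi_j(xy)-\Psi_j(x)-\Psi_j(y)|_1\le D\qquad\text{for all }x,y\in G\text{ and }j\ge0 .
\]
Suppose that $w^k=[a_1,b_1]\cdots[a_g,b_g]$. Apply this estimate successively to the $k+4g$ factors of the relation. The terms coming from the $a_i$ and $b_i$ cancel, and we obtain $k\,\E|\Psi_j(w)|_1\le(k+4g)D$. Taking the infimum over $k$ gives
\[
\E\,|\Psi_j(w)|_1\le D\,(4\scl(w)+1).
\]
Now use Theorem \ref{rebuild} with $n=6J$, together with \eqref{length} and $(3/4)^3<1/2$. The word $u(w)$ has a dissection whose size $b$ satisfies
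\begin{equation}\label{size}
\E\,b=O\big(J(\scl(w)+1)+2^{-J}|w|\big).
\end{equation}
Fix an outcome with $b\le\E\,b$.

With the convention $[X,B]=XBX^{-1}B^{-1}$, the identity
\[
AXBX^{-1}B'=A[X,B]A^{-1}\cdot ABB'
\]
removes one pair of pieces at the cost of one commutator. Hence $p(u(w))$ is a product of at most $b/2$ commutators and the images of the loose letters. In a free group there are no loose letters, since $\Phi_0(u(w))=0$. So $\cl(w)\le b/2$ in this case, and all constants are absolute.

In general, Definition \ref{coding}(b) shows that $w$ is a product of at most $b/2$ commutators and an element $v\in[G,G]$ with $|v|=O(b+1)$. It remains to check that $\cl(v)=O(|v|)$. Let $r$ be the number of generators. Choose words $\rho_1,\dots,\rho_q$ whose exponent vectors form a basis of the kernel of $\Z^r\to H_1(G)$. They represent elements of $[G,G]$. The exponent vector of a shortest word for $v$ lies in this kernel. After multiplying that word by $O(|v|)$ of the words $\rho_i^{\pm1}$, we get a word of length $O(|v|)$ with all exponent sums zero. By the identity above, it is a product of $O(|v|)$ commutators. Thus $\cl(v)=O(|v|)$.
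\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $G$ be a torsion-free hyperbolic group with a finite generating set. There is a constant $C$ such that every nontrivial $w\in[G,G]$ satisfies
\[
\cl(w)\le C\,\scl(w)\,\log\Big(2+\frac{|w|}{\scl(w)}\Big).
\]
In particular, after enlarging $C$,
\[
\cl(w)\le C\log(2+|w|)\,\frac{\cl(w^k)}{k}\qquad\text{for all }k\ge1 .
\]
For a free group with a free basis, $C$ is absolute.
\end{theorem}

\begin{proof}
Nontrivial elements of $[G,G]$ satisfy $\scl(w)\ge c_G>0$ by the gap theorem of D. Calegari and K. Fujiwara \cite{cf}. In free groups one can take $c_G=1/2$, by A. Duncan and J. Howie \cite{dh}. So $\scl(w)+1=O(\scl(w))$. Apply Theorems \ref{hyperbolic} and \ref{general} with $J=\lceil\log_2(2+|w|/\scl(w))\rceil$. The second inequality follows from $c_G\le\scl(w)\le\cl(w^k)/k$.
\end{proof}

\begin{corollary}\label{algorithm}
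There is a randomized algorithm that, given a reduced word $w\in[F,F]$ of length $n\ge2$ in a free group $F$, computes in expected time $O(n\log n)$ a number $g$ such that $\cl(w)\le g$ always holds and $\E\,g=O(\scl(w)\log n)$.
\end{corollary}

\begin{proof}
Let $J=\lceil\log_2n\rceil$. Compute $w^{(j)}$ and $\Phi_j(w)$ for $j\le6J$, naming the blocks by sorting and making only the random choices that concern letters which occur. By \eqref{length}, the expected total length of these words is $O(n)$. Output half of the bound in Theorem \ref{rebuild}. The two inequalities were established in the proof of Theorem \ref{general}.
\end{proof}

\section{Main Construction}

In this section, we show that the logarithm in Theorem \ref{main} cannot be improved. The cancellation norm defines a bi-invariant metric on a free group, in which inserting or deleting a letter is a step of length one. We first compare it with the commutator length.

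\begin{lemma}\label{compare}
If $F$ is free and $w\in[F,F]$, then $\cl(w)\le\|w\|/2$.
\end{lemma}

\begin{proof}
Write $w$ as a product of $\|w\|$ conjugates of letters. The factors can be permuted at the price of changing the conjugators. Each generator occurs equally often with both signs, so we can arrange the factors in consecutive pairs $gag^{-1}\cdot ha^{-1}h^{-1}=[gag^{-1},hg^{-1}]$.
\end{proof}

The next lemma lets us pass between $F_2=\langle a,b\rangle$ and a free group $F$ with a finite or countable basis $x_1,x_2,\dots$. Define a homomorphism $\iota:F\to F_2$ by
\[
\iota(x_i)=a^{2i}\,b\,a^{2i-1}\,b\,a^{-2i}.
\]
Note that $\|\iota(x_i)\|\le2i+1$.

\begin{lemma}\label{transfer}
We have $\|w\|\le28\|\iota(w)\|$ for $w\in F$, and $\cl(w)\le19\cl(\iota(w))$ for $w\in[F,F]$.
\end{lemma}

\begin{proof}
Define $\psi:F_2\to F$ as follows. Read a reduced word, and write down $x_i^{\pm1}$ for each maximal power of $a$ that equals $a^{\pm(2i-1)}$, where $x_i$ is in the basis. Then $\psi(g^{-1})=\psi(g)^{-1}$. Also $\psi(\iota(w))=w$, because the connecting powers of $a$ in $\iota(w)$ are even.

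If there is no cancellation in the product $gh$, then $\psi(gh)$ and $\psi(g)\psi(h)$ differ by at most three insertions or deletions. In general, writing $g=AB$ and $h=B^{-1}B'$, we see that they are at distance at most nine.

If $g$ is a product of $n$ conjugates of letters, it follows that $\psi(g)$ is within $27n$ of a product of at most $n$ conjugates of letters. This gives the first inequality. If $g$ is a product of $n$ commutators, then $\psi(g)$ is within $36n$ of a product of $n$ commutators. The second inequality now follows from Lemma \ref{compare}.
\end{proof}

\begin{theorem}\label{sharp}
There are constants $c,C>0$ and elements $w_m\in[F_2,F_2]$ such that, for all sufficiently large $m$,
\[
|w_m|\le C^m,\qquad \|w_m^2\|\le56,\qquad \cl(w_m^2)\le4,\qquad \|w_m\|\ge2\cl(w_m)\ge cm .
\]
\end{theorem}

\begin{proof}
Let $\Sigma$ be the round sphere with the six vertices of an octahedron removed, and let $N$ be its quotient by the antipodal map. Then
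\[
F=\pi_1N=\langle v,c_1,c_2,c_3\mid v^2=c_1c_2c_3\rangle
\]
is free on $v,c_1,c_2$, where $c_1,c_2,c_3$ encircle the punctures. Let $\chi:F\to\Z/2$ be the orientation character, so that $\chi(v)=1$ and $\chi(c_i)=0$.

\emph{Step 1: the twisting map.} For each edge of the octahedron, let $\alpha$ be the boundary of a thin neighborhood of it. The multitwist $T_\alpha T_{-\alpha}^{-1}$ is a lift of a Dehn twist of $N$. An essential simple closed curve on $\Sigma$ separates the endpoints of some edge, so it cannot be made disjoint from the corresponding $\alpha$. It therefore has an infinite orbit under that multitwist. Thus the group generated by the multitwists is infinite and irreducible, and by Ivanov's theorem \cite{ivanov} it contains a pseudo-Anosov element.

Let $\phi$ be the corresponding homeomorphism of $N$, and also the induced automorphism of $F$. It fixes the conjugacy class of each $c_i$. Since $H_1(N)$ is torsion-free and $2[v]=[c_1]+[c_2]+[c_3]$, it also fixes $[v]$. Hence
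\[
z_m=\phi^m(v)\,v^{-1}\in[F,F].
\]
The length of $z_m$ grows at most exponentially. The element $\phi^m(v)^2$ is a product of conjugates of $c_1,c_2,c_3$, whose norms are at most $1,1,4$. Deleting the two factors $v^{-1}$ from $z_m^2$, we get $\|z_m^2\|\le8$. So $\cl(z_m^2)\le4$ by Lemma \ref{compare}.

\emph{Step 2: the mapping torus.} The orientation double cover of the mapping torus of $\phi$ is hyperbolic by Thurston's theorem \cite{otal}. By Mostow--Prasad rigidity, $F\rtimes_\phi\Z$ is then the fundamental group of a finite-volume hyperbolic $3$-manifold $M$. The elements of $F$ that can be homotoped into a cusp are conjugates of powers of the $c_i$, so they lie in $\ker\chi$.

Let $X\to M$ be the infinite cyclic cover with $\pi_1X=F$. Choose a smooth function $f:X\to\mathbb{R}$ that increases by one under a generator of the deck group. Let $M_0$ be the closed $1$-neighborhood of the complement of disjoint open cusp neighborhoods in $M$, and let $X_0$ be its preimage in $X$. Since $M_0$ is compact, $|\nabla f|\le L$ on $X_0$ for some $L$.

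A loop in $X$ with $\chi\ne0$ is not contained in a cusp neighborhood. So either it is an essential loop in $X_0$, or it has length at least one inside $X_0$. In both cases its length inside $X_0$ is at least a fixed $\ell>0$.

\emph{Step 3: the lower bound.} Let $g=\cl(z_m)$. There is a surface of genus $g$ mapping to $X$ whose two boundary circles trace the closed geodesics of $v$ and $\phi^m(v)$. Triangulate it with two vertices and $4g+2$ triangles, and straighten the triangles. After a small smoothing, its area is at most $\pi(4g+2)+1$.

The two geodesics differ by the $m$-th power of a generator of the deck group. So the ranges of $f$ on them are separated by an interval of length at least $m-C_0$, with $C_0$ independent of $m$. For almost every $s$ in this interval, the level set $\{f=s\}$ on the surface is a union of circles, whose sum is homologous modulo two to one boundary circle. One of these circles therefore has $\chi\ne0$. By the coarea formula,
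\[
\ell\,(m-C_0)\le L\big(\pi(4g+2)+1\big).
\]
Thus $\cl(z_m)$ grows at least linearly in $m$.

Finally, let $w_m=\iota(z_m)$, using the basis $v,c_1,c_2$. The images of these generators have norm at most seven. The assertions follow from Lemmas \ref{compare} and \ref{transfer}.
\end{proof}

Since $\scl(w_m)\le2$, Theorem \ref{main} is sharp in $F_2$. It is then sharp in every torsion-free hyperbolic group that maps onto $F_2$, because such a group has $F_2$ as a retract.

For area, represent $w_m$ by a closed curve $\gamma_m$ on the boundaries of two adjacent unit squares. By \cite[Theorem 4.1]{nie}, the curve $2\cdot\gamma_m$ has a null homotopy of area at most $56$, while every null homotopy of $\gamma_m$ has area at least $cm$. Together with \cite[Theorem 6.1]{nie}, this shows that the least length of a word with $\|w\|/\|w^2\|\ge m$ is $e^{\Theta(m)}$.

\section{Odd Multiples}

The construction above uses the element of order two in $\pi_1(\mathbb{RP}^2)$. We now show that nothing can replace it for odd multiples. The tool is the description of solutions of equations in free groups by Z. Sela \cite[Sections 5 and 8]{sela}; see also \cite{km98}.

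Let $F_0$ be either $F_2$ or the trivial group. Until the end of the proof of Lemma \ref{bounded}, we consider finitely generated groups containing $F_0$, and homomorphisms that are the identity on $F_0$. Such a group $L$ is a \emph{limit group} if each finite subset of $L$ is mapped injectively by some homomorphism $L\to F_2$. Limit groups are torsion-free, and roots in them are unique.

\begin{theorem}[\cite{sela}]\label{mr}\leavevmode
\begin{enumerate}[(a)]
\item Every group $G$ has finitely many limit quotients such that each homomorphism $G\to F_2$ factors through one of them.
\item There is no infinite sequence of proper surjections between limit groups.
\item Let $L\ne F_0$ be a noncyclic limit group with no nontrivial free product decomposition having $F_0$ in one factor. Then $L$ is the fundamental group of a finite graph of groups with rigid, free abelian and surface vertices. The edge groups at a surface vertex lie in its boundary subgroups, and $F_0$, if nontrivial, lies in a rigid vertex group. Moreover, $L$ has finitely many proper limit quotients such that, for each $h:L\to F_2$, there is a modular automorphism $\sigma$ for which $h\circ\sigma$ factors through one of them.
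\end{enumerate}
\end{theorem}

Here a \emph{modular automorphism} is a product of inner automorphisms, Dehn twists along edges, and natural extensions of surface homeomorphisms fixing the boundary and of automorphisms of abelian vertex groups fixing the incident edge groups.

In the situation of (c), call an element of $L$ \emph{fixed} if it lies in a rigid vertex group, or in a boundary subgroup of a surface vertex, or in an abelian vertex group with a nonzero power in the subgroup generated by the incident edge groups. Every modular automorphism sends every fixed element to a conjugate of itself. The next lemma is the only place where parity is used. Order one counts as odd.

\begin{lemma}\label{parity}
Let $L$ be as in Theorem \ref{mr}(c).
\begin{enumerate}[(a)]
\item Let $F_0=F_2$, and let $Q$ be the normal closure of $F_0$. Every element of odd order in $L/Q$ is conjugate to the image of a fixed element.
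\item Every element of odd order in $H_1(L)$ is a sum of classes of fixed elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Replace each edge group and each rigid vertex group by its image in $L/Q$. Replace each other vertex group by its quotient by the normal closure of the subgroups $Q\cap G_e$, where $G_e$ runs over the incident edge groups. The new edge maps are injective, since the new edge groups inject into $L/Q$. The natural surjection from $L$ to the fundamental group of the new graph of groups kills $F_0$, and its kernel is normally generated by elements of $Q$. So this fundamental group is $L/Q$. An element of finite order is therefore conjugate into one of the new vertex groups.

For a rigid vertex there is nothing to prove. For an abelian vertex we have divided by a subgroup of the group generated by the edge groups, so every torsion element comes from a fixed element.

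For a surface vertex, the new group is the fundamental group of an orbifold obtained by capping some boundary circles with discs or cones. If the orbifold is bad, its group is cyclic and generated by a boundary class. Otherwise the group acts by isometries on a sphere or on a Euclidean or hyperbolic plane. An isometry of odd order preserves orientation and has a fixed point. So our element is trivial or conjugate to a power of a boundary class.

(b) All elements of edge groups are fixed. The quotient of $H_1(L)$ by the classes of fixed elements is thus a direct sum of a free abelian group and first homology groups of closed surfaces. It has no nontrivial elements of odd order.
\end{proof}

\begin{lemma}\label{bounded}
Let $w\in G$, and let $h$ range over the homomorphisms $G\to F_2$.
\begin{enumerate}[(a)]
\item If $F_0=F_2$ and $w$ has odd order modulo the normal closure of $F_0$, then $\|h(w)\|$ is bounded.
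\item If $F_0=1$ and $w$ has odd order in $H_1(G)$, then $\cl(h(w))$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
Both hypotheses pass to quotients. By Theorem \ref{mr}(a) and (b), we may assume that $G=L$ is a limit group and that the lemma holds for all its proper limit quotients.

(a) Let $Q$ be the normal closure of $F_0$. Suppose that $w$ is conjugate modulo $Q$ to an element $r$. Then $r$ has odd order modulo $Q$, and $w$ is the product of a conjugate of $r$ and some number $q$ of conjugates of letters of $F_0$. So $\|h(w)\|\le q+\|h(r)\|$ for all $h$, and we may replace $w$ by $r$.

If $L=F_0$, there is only one $h$. If $L=L_0*L_1$ with $F_0\subset L_0$ and $L_1\ne1$, then $L/Q$ is the free product of a quotient of $L_0$ with the torsion-free group $L_1$. We can therefore take $r\in L_0$, and apply the inductive hypothesis to the retract $L_0$.

In the remaining case, Lemma \ref{parity}(a) lets us take $r$ fixed. Given $h$, choose $\sigma$ as in Theorem \ref{mr}(c). Then $\|h(r)\|=\|(h\circ\sigma)(r)\|$, and the right side is bounded by the inductive hypothesis for finitely many proper quotients.

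(b) Here $h(w)\in[F_2,F_2]$, since $H_1(F_2)$ is torsion-free. If $L$ is cyclic, then $w=1$. If $L=L_0*L_1$ nontrivially, then $w=w_0w_1z$, where $w_i\in L_i$ has odd order in $H_1(L_i)$ and $z\in[L,L]$. Apply the inductive hypothesis to the two retracts $L_i$.

In the remaining case, Lemma \ref{parity}(b) gives $w=r_1\cdots r_q\,z$, where the $r_i$ are fixed and $z$ is a product of $q'$ commutators. For every modular automorphism $\sigma$, the element $w\,\sigma(w)^{-1}$ is then a product of at most $q+2q'$ commutators. Hence
\[
\cl(h(w))\le q+2q'+\cl\big((h\circ\sigma)(w)\big).
\]
We conclude by choosing $\sigma$ as in Theorem \ref{mr}(c).
\end{proof}

\begin{theorem}\label{odd}
For a positive integer $k$, the following are equivalent:
\begin{enumerate}[(a)]
\item $k$ is odd;
\item there is a function $f_k$ such that $\|w\|\le f_k(\|w^k\|)$ for every free group $F$ with a free basis and every $w\in F$;
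\item there is a function $f_k$ such that $\cl(w)\le f_k(\cl(w^k))$ for every free group $F$ and every $w\in[F,F]$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $k$ is even, the elements $w_m$ of Theorem \ref{sharp} satisfy $\|w_m^k\|\le28k$ and $\cl(w_m^k)\le2k$. So both (b) and (c) fail.

Let $k$ be odd, and first take $F=F_2$. If $\|w^k\|=D$, then $w$ is the image of $y$ under a homomorphism to $F_2$, equal to the identity on $F_2$, from one of the finitely many groups
\[
\langle F_2,y,g_1,\dots,g_D\mid y^k=g_1s_1g_1^{-1}\cdots g_Ds_Dg_D^{-1}\rangle,\qquad s_i\in\{a^{\pm1},b^{\pm1}\}.
\]
The existence of this homomorphism shows that $F_2$ embeds in the group. The order of $y$ modulo the normal closure of $F_2$ divides $k$. So Lemma \ref{bounded}(a) bounds $\|w\|$ in terms of $k$ and $D$. Likewise, if $\cl(w^k)=D$, we apply Lemma \ref{bounded}(b) to
\[
\langle y,a_1,b_1,\dots,a_D,b_D\mid y^k=[a_1,b_1]\cdots[a_D,b_D]\rangle .
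\]

For a general $F$, we may retract onto the free factor generated by the letters of $w$, and so assume that the rank is finite. Suppose that $\|w^k\|=D$. Number the basis so that the letters in a shortest expression of $w^k$ as a product of conjugates come first. Then $\|\iota(w)^k\|\le D(2D+1)$. For $w\in[F,F]$ we also have $\cl(\iota(w)^k)\le\cl(w^k)$. The case of $F_2$ and Lemma \ref{transfer} now give (b) and (c), with functions independent of the rank.
\end{proof}

By \cite[Theorem 4.1]{nie}, the theorem applies to closed curves on the unit square grid. The minimum area of a null homotopy of $\gamma$ is bounded by a function of that of $k\cdot\gamma$ if and only if $k$ is odd.

\end{document}
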